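\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title[Torus knot tunnels and linking numbers]
{Cabling sequences of torus knot tunnels from linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho and McCullough classified knot tunnels by a sequence of slopes and a
sequence of binary invariants, and calculated both for the tunnels of torus
knots. We give a short proof of their formulas. Each cabling involved is
associated to two knots that cross at one point, and its slope is the sum
of the two linking numbers obtained by pushing the knots apart.
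\end{abstract}

\maketitle

\section*{Introduction}

S. Cho and D. McCullough~\cite{CM} proved that each tunnel of a tunnel
number~$1$ knot is built in exactly one way by a sequence of ``cabling
constructions'', and is therefore described by a list of rational slopes
and a list of binary invariants. In~\cite{CMtorus} they determined these
lists for the middle, upper, and lower tunnels of torus knots. Their proof
contains three slope calculations, two for the middle tunnels and one for
the upper tunnels. Each is made by drawing a disk of slope zero, which
spirals around the handlebody, and counting its intersections with an arc.
Between cablings, the configuration is returned to a standard position by
an isotopy read from the drawings.

We prove the same formulas from one observation. When two oriented knots
cross at a single point, there are two ways to stretch that point into an
edge, and two ways to pull the knots apart. The two $\theta$-curves differ
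by a cabling, whose slope is the sum of the linking numbers of the two
links. For a middle tunnel the knots are straight circles of classes
$(a,b)$ and $(c,d)$ in the torus, and the sum is
\[ ad+bc\ .\]
For an upper tunnel, the whole cabling sequence comes from sliding one end
of an arc $q$ times around the core of a solid torus. A cabling occurs
whenever it passes the other end, and at the $k$th passage the sum is
\[ \lfloor kp/q\rfloor+\lceil kp/q\rceil\ .\]
The disk of slope zero never has to be drawn, and no repositioning is
needed between cablings.

Section~\ref{sec:statement} states the results.
Sections~\ref{sec:tunnels}, \ref{sec:slopedisks}, and~\ref{sec:cabling}
recall the definitions, along with the two general facts from~\cite{CM}
that we use. The observation above is proven in
Section~\ref{sec:crossing}, and is applied to the middle tunnels in
Section~\ref{sec:middle} and to the upper and lower tunnels in
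Section~\ref{sec:upper}.

Several other methods are available. Cho and McCullough~\cite{CMsemisimple}
recovered the upper and lower slopes from a general translation between
slope sequences and words in a braid group of the torus, and
K. Ishihara~\cite{Ishihara} gave an algorithm that finds the invariants
from a Heegaard diagram. The closest antecedent of our argument is
\cite[Propositions 5.1 and 6.1]{CMsplitting}, where the method of
spiraling disks gives the slope $2\Lk+1/n$ for a cabling that joins knots
in concentric tori by a band with $n$ half-twists.
Proposition~\ref{prop:crossing} is a symmetric form of the case $n=\pm1$,
and we prove it directly from the definitions. The matrices of
Section~\ref{sec:middle} are those of~\cite{CMtorus}, and the knots
$\beta_k$ of Section~\ref{sec:upper} are isotopic to the knots called
$K(p,q;k)$ there. The study of the middle tunnel in the universal cover of
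a thickened torus goes back to M. Scharlemann and
A. Thompson~\cite[Section~6]{ST}.

\section{The main results}
\label{sec:statement}

Write $S^3$ as a union of solid tori $V$ and $W=D^2\times\R/\Z$ with common
boundary $T$. Give $W$ the coordinates $(re^{2\pi ix},y)$, so that $(x,y)$
identifies $T$ with $\R^2/\Z^2$, and choose them so that a curve of class
$(0,1)$ bounds a disk in $V$. The torus knot $K_{p,q}$ is a simple closed
curve of class $(p,q)$ in $T$. Let $C$ be the core $\{r=0\}$ of $W$,
parameterized and oriented by~$y$.

As in~\cite[Section~5]{CMsplitting}, linking numbers are signed so that
\emph{left-handed} crossings count positively, and $y$ is directed so that
$C$ has linking number $1$ with a curve of class $(1,0)$. Thus for a loop
$J$ in $W-C$,
\begin{equation}\label{eq:winding}
\Lk(J,C)=\text{the total change of $x$ along $J$.}
\end{equation}
These conventions make $K_{p,q}$ left-handed when $p,q\geq 2$.

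The \textit{middle tunnel} of $K_{p,q}$ is represented by an arc in $T$
running across the annulus $T-K_{p,q}$. The \textit{upper tunnel} is
represented by a properly imbedded arc in $W$ that forms, with an arc of
$K_{p,q}$, a circle isotopic in $W$ to the core. The \textit{lower tunnel}
is defined in the same way using $V$. A torus knot has no other tunnels
\cite{BRZ,Moriah}, but we will not need this.

The following two theorems are the main results of~\cite{CMtorus}. Put
$U=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and
$L=\begin{pmatrix}1&0\\1&1\end{pmatrix}$.

\begin{theorem}\label{thm:middle}
Suppose that $p>q\geq2$ are relatively prime, and that $p/q$ has continued
fraction $[n_1,\ldots,n_k]$, with positive entries and $n_k\geq2$. Let
$A_{-n_1},A_{-n_1+1},\ldots$ be the sequence consisting of $n_1$ copies of
$L$, then $n_2$ copies of $U$, then $n_3$ copies of $L$, and so on. Set
$N=n_2+\cdots+n_k-2$ and
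\[ M_t=\begin{pmatrix}a_t&b_t\\c_t&d_t\end{pmatrix}
=A_tA_{t-1}\cdots A_{-n_1}\ .\]
\begin{enumerate}
\item[(i)] The cabling sequence of the middle tunnel of $K_{p,q}$ has
$N+1$ cablings. Its slope invariants are $m_0=[1/(2n_1+1)]$ and
$m_t=a_td_t+b_tc_t$ for $1\leq t\leq N$.
\item[(ii)] The knot produced by the cabling with invariant $m_t$ is
$K_{a_t+c_t,\,b_t+d_t}$. For $t=0$ this is $K_{2n_1+1,\,2}$.
\item[(iii)] For $2\leq t\leq N$, the binary invariant $s_t$ is $1$ when
$A_t\neq A_{t-1}$, and is $0$ when $A_t=A_{t-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
Suppose that $p,q\geq2$ are relatively prime. Set $p_k=\lceil kp/q\rceil$,
and let $k_0$ be the least positive $k$ with $p_k>1$. The cabling sequence
of the upper tunnel of $K_{p,q}$ has $q-k_0$ cablings. Its slope invariants
are
\[ [1/(2p_{k_0}-1)],\;2p_{k_0+1}-1,\;\ldots\,,\;2p_{q-1}-1\ ,\]
and its binary invariants are all~$0$.
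\end{theorem}

The remaining cases follow by symmetry. There is an orientation-preserving
homeomorphism of $S^3$ that exchanges $V$ with $W$ and $x$ with $y$. It
takes $K_{p,q}$ to $K_{q,p}$, middle tunnel to middle tunnel, and lower
tunnel to upper tunnel. The reflection $y\mapsto -y$ takes the three
tunnels of $K_{p,q}$ to those of $K_{p,-q}$. It reverses the coordinates
of Section~\ref{sec:slopedisks}, so it negates the slopes and preserves
the binary invariants.

\section{Tunnels as disks}
\label{sec:tunnels}

A regular neighborhood of a knot and a tunnel arc is a genus-$2$
handlebody $H$ which is \textit{unknotted}, meaning that the closure of
its complement is a handlebody. The tunnel is recorded by the
nonseparating disk $\tau\subset H$ dual to the arc, and the knot $K_\tau$
is recovered as the core of $H$ cut along $\tau$. These configurations are
taken up to orientation-preserving homeomorphism of $S^3$, so we are free
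to move $H$ by isotopy.

A \textit{pair} or \textit{triple} consists of two or three disjoint,
pairwise nonisotopic, nonseparating disks in $H$, considered up to isotopy.
If $H$ is a regular neighborhood of a $\theta$-curve, the disks dual to the
three edges form a triple. A disk $\tau$ is \textit{primitive} when
$K_\tau$ is trivial, and a triple is \textit{primitive} when all of its
disks are.

\section{Slope disks and cabling arcs}
\label{sec:slopedisks}

Cutting $H$ along a pair $\mu$ leaves a ball $P$. Its boundary contains two
copies of each disk of $\mu$, which we regard as four marked points. A
\textit{slope disk} is a properly imbedded disk in $P$ with two marked
points on each side. Its \textit{cabling arcs} are the two arcs in
$\partial P$, disjoint from it, that join the marked points in pairs.

The quotient of the $(\xi,\eta)$-plane by the group generated by the
half-turns about the points of $\Z^2$ is a pillowcase, with top face
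$[0,1]\times[0,1]$ and bottom face $[1,2]\times[0,1]$. A \textit{coordinate
system} is an identification of $\partial P$ with the pillowcase, taking
marked points to corners, for which the $\xi$-direction, the
$\eta$-direction, and the outward normal form a right-handed frame. The
cabling arcs of a slope disk can be straightened so that they lift to
parallel segments, and the slope of these segments identifies the set of
slope disks with $\Q\cup\{\infty\}$.

Let $\rho$ be a nonseparating slope disk. A \textit{perpendicular disk} for
$\rho$ is a slope disk that meets $\rho$ in one arc and separates $H$,
necessarily into two solid tori. For exactly one perpendicular disk,
denoted by $\rho^0$, the cores of these solid tori have linking number~$0$.
The \textit{$(\mu;\rho)$-slope} of a slope disk is its slope in a
coordinate system where $\rho$ has slope $\infty$ and $\rho^0$ has
slope~$0$.

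\section{The cabling construction}
\label{sec:cabling}

A \textit{cabling} replaces a triple $\mu\cup\{\rho\}$ by a different
triple $\mu\cup\{\tau\}$. Its \textit{slope} is the $(\mu;\rho)$-slope $m$
of the new disk $\tau$. When $\mu\cup\{\rho\}$ is primitive, the class
$[1/m]\in\Q/\Z$ is called its \textit{simple slope}.

A \textit{cabling sequence} for a tunnel $\tau$ is a sequence of triples
$\Delta_{-1},\Delta_0,\ldots,\Delta_n$, each $\Delta_i$ with $i\geq0$
obtained from its predecessor by a cabling with new disk $\tau_i$, such
that
\begin{enumerate}
\item $\Delta_{-1}$ is primitive and $\tau_0$ is not,
\item $\tau_{i-1}\in\Delta_i$ for $1\leq i\leq n$, and
\item $\tau_n=\tau$.
\end{enumerate}
We quote two facts from~\cite{CM}.
\begin{enumerate}
\item[(A)] A cabling of a primitive triple has a primitive new disk if and
only if its simple slope is $[0]$.
\item[(B)] Each tunnel of a nontrivial knot has exactly one cabling
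sequence, up to orientation-preserving homeomorphism
\cite[Theorem~13.2]{CM}.
\end{enumerate}
The \textit{slope invariants} of $\tau$ are the simple slope $m_0$ of the
first cabling and the slopes $m_1,\ldots,m_n$ of the others. For
$2\leq i\leq n$, the \textit{binary invariant} $s_i$ is $1$ if
$\tau_{i-2}\in\Delta_i$, and $0$ otherwise. By~(B), to calculate the
invariants it is enough to exhibit one cabling sequence.

\section{Cabling at a crossing}
\label{sec:crossing}

\begin{definition}
Let $D$ be a disk in $S^3$. Oriented knots $X$ and $Y$ \textit{cross once
in $D$} if $X\cap Y$ is a single point and $D$ can be identified with a
square whose diagonals are $X\cap D$ and $Y\cap D$. The two
\textit{resolutions} of $X\cup Y$ are the oriented links obtained by
pushing $Y$ off this point, to one side of $D$ or the other.
\end{definition}

A regular neighborhood $H$ of $X\cup Y$ consists of a thickening $P$ of
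$D$ and two $1$-handles, which are attached at the corners and follow
$X-D$ and $Y-D$. Assume that $H$ is unknotted, and let $\mu$ be the pair of
cocores of the handles. The two midlines of the square thicken to slope
disks for $\mu$. Call them $\delta_-$ and $\delta_+$, where $\delta_-$ is
the one that separates the two incoming ends of the diagonals from the two
outgoing ends. The triple $\mu\cup\{\delta_\pm\}$ is dual to the
$\theta$-curve formed by stretching the point $X\cap Y$, within $D$, into a
short edge transverse to~$\delta_\pm$.

\begin{proposition}\label{prop:crossing}
The slope of the cabling from $\mu\cup\{\delta_-\}$ to
$\mu\cup\{\delta_+\}$ is the sum of the linking numbers of the two
resolutions of $X\cup Y$.
\end{proposition}

\begin{proof}
View $D$ from one side, turned so that both diagonals run from left to
right. Regard $\partial P$ as the pillowcase whose top face is the visible
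copy of $D$. In this coordinate system $\delta_-$ has slope $\infty$ and
$\delta_+$ has slope~$0$.

For an odd integer $s$, let $\sigma_s$ be the disk of slope $s$. Its
cabling arcs lift to translates of the vector $(1,s)$, so each joins two
opposite corners and crosses $\partial\delta_-$ once. Hence $\sigma_s$ is a
perpendicular disk for $\delta_-$. The cores of its complementary solid
tori form the oriented link $\Lambda_s$ obtained from $X\cup Y$ by
replacing the diagonals with these cabling arcs. Write $\ell(s)$ for its
linking number.

When $s=\pm1$, the cabling arcs are the diagonal of slope $s$ on the top
face and the other diagonal on the bottom face. So $\Lambda_1$ and
$\Lambda_{-1}$ are the two resolutions. In $\Lambda_1$ the rising diagonal
passes over the falling one, which is a left-handed crossing, and therefore
$\ell(1)-\ell(-1)=1$.

A Dehn twist of $H$ about $\delta_-$, in the appropriate direction, takes
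$\sigma_s$ to $\sigma_{s+2}$ and $\Lambda_s$ to $\Lambda_{s+2}$ for every
$s$. Each application inserts one more full twist, always of the same
sense, in the two strands that cross $\delta_-$. Thus $\ell(s+2)-\ell(s)$
is independent of $s$, and so equals $1$. Putting $m=\ell(1)+\ell(-1)$, an
odd integer, we obtain
\[ 2\ell(s)=s+m\ .\]
It follows that $\delta_-^0=\sigma_{-m}$. The change of coordinates
$(\xi,\eta)\mapsto(\xi,\eta+m\xi)$ adds $m$ to every slope. It gives
$\delta_-$ slope $\infty$, $\delta_-^0$ slope $0$, and $\delta_+$
slope~$m$.
\end{proof}

\section{The middle tunnels}
\label{sec:middle}

We now prove Theorem~\ref{thm:middle}. Let $F$ be the complement in
$T=\R^2/\Z^2$ of a round open disk centered at $0$. Only finitely many
segments in $\R^2$ will be used, and we take the disk so small that each
segment misses all lifts of the disk whose centers do not lie on it. Let
$H=F\times[-1,1]$ be a thickening of $F$. The closure of its complement
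consists of two solid tori joined by a $1$-handle, so $H$ is unknotted.

For $u\in\Z^2$ with relatively prime entries, the segment from $0$ to $u$
determines an arc in $F$, which thickens to a disk $\delta(u)=\delta(-u)$
in $H$. The surface $F$ is an annulus of class $u$ together with a band
that crosses the complementary annulus in $T$, and the arc is the cocore of
this band. So $\delta(u)$ is the middle tunnel of the torus knot~$K_u$.

Suppose that $u=(a,b)$ and $v=(c,d)$ form a basis of $\Z^2$. The
parallelogram they span is a fundamental domain for $T$. Its midlines
project to knots $X$ and $Y$, of classes $u$ and $v$, that cross once in a
disk in $T$, and $H$ is a regular neighborhood of $X\cup Y$. The sides of
the parallelogram give the pair $\mu=\{\delta(u),\delta(v)\}$, and its
diagonals give $\delta_\pm$. The midlines enter at $v/2$ and $u/2$, on the
same side of the diagonal joining $u$ to $v$, so
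$\delta_\pm=\delta(u\pm v)$.

When $Y$ is pushed into $W$, it is homologous in the interior of $W$ to
$dC$, so by~\eqref{eq:winding} its linking number with $X$ is $ad$. The
other resolution is obtained by pushing $X$ into $W$ instead, and has
linking number $bc$. By Proposition~\ref{prop:crossing}, the cabling
\begin{equation}\label{eq:flip}
\{\delta(u),\delta(v),\delta(u-v)\}\longrightarrow
\{\delta(u),\delta(v),\delta(u+v)\}
\quad\text{has slope } ad+bc\ .
\end{equation}

For $-1\leq t\leq N$, let $u_t$ and $v_t$ be the rows of $M_t$, and put
\[ \tau_t=\delta(u_t+v_t)\ ,\qquad
\Delta_t=\{\delta(u_t),\delta(v_t),\tau_t\}\ .\]
Left multiplication by $U$ replaces the first row of a matrix by the sum of
the rows, and left multiplication by $L$ does the same to the second row.
In either case the lost row is, up to sign, the difference of the new rows.
So for $t\geq0$ we have
\[ \Delta_{t-1}=\{\delta(u_t),\delta(v_t),\delta(u_t-v_t)\}\ ,\qquad
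\tau_{t-1}\in\{\delta(u_t),\delta(v_t)\}\ .\]
By~\eqref{eq:flip}, the passage from $\Delta_{t-1}$ to $\Delta_t$ is a
cabling of slope $a_td_t+b_tc_t$. It retains $\tau_{t-1}$, and its new disk
$\tau_t$ is the middle tunnel of $K_{a_t+c_t,\,b_t+d_t}$.

It remains to examine the two ends of this sequence. Since
\[ M_{-1}=\begin{pmatrix}1&0\\n_1&1\end{pmatrix}
\quad\text{and}\quad
M_0=\begin{pmatrix}n_1+1&1\\n_1&1\end{pmatrix}\ ,\]
the knots of $\Delta_{-1}$ are the trivial knots $K_{1,0}$, $K_{n_1,1}$,
and $K_{n_1+1,1}$. The first cabling has simple slope $[1/(2n_1+1)]$ and
produces the nontrivial knot $K_{2n_1+1,2}$. At the other end, note that
right multiplication of a row vector by $L^{-1}$ subtracts its second entry
from its first, while $U^{-1}$ subtracts the first from the second. The
product $M_N^{-1}=L^{-n_1}U^{-n_2}\cdots$ has $n_1+\cdots+n_k-1$ factors,
so it carries out all but the last subtraction of the Euclidean algorithm
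on $(p,q)$. That is, $(p,q)M_N^{-1}=(1,1)$, or $u_N+v_N=(p,q)$. Thus
$\Delta_{-1},\ldots,\Delta_N$ is the cabling sequence of the middle tunnel
of $K_{p,q}$, which proves (i) and~(ii).

Finally, $\tau_{t-2}$ corresponds to the row of $M_{t-1}$ that was written
by $A_{t-1}$. This row is overwritten by $A_t$ exactly when $A_t=A_{t-1}$,
which proves~(iii).\qed

\section{The upper and lower tunnels}
\label{sec:upper}

To prove Theorem~\ref{thm:upper}, parameterize $K=K_{p,q}$ by
$K(t)=(tp/q,t)\in T$. Note that $K(t)=K(t')$ only when $t-t'\in q\Z$. Let
$R_t$ be the radius of the meridian disk $\{y=t\}$ of $W$ that joins $C(t)$
to $K(t)$. For an interval $I$ of length less than $1$, the radii $R_t$
with $t\in I$ fill an imbedded rectangle~$R_I$.

\begin{definition}
For a real number $s$ with $0<s<q$, let $\beta_s$ be the path that runs out
from $C(0)$ along $R_0$, follows $K[0,s]$, and returns to $C$ along $R_s$.
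Put $\Theta_s=C\cup\beta_s$.
\end{definition}

When $k<s<k+1$ for an integer $k$, the graph $\Theta_s$ is a
$\theta$-curve with edges
\[ \beta_s\ ,\qquad e_s=C[0,s-k]\ ,\qquad f_s=C[s-k,1]\ ,\]
and it moves by isotopy as $s$ varies in this interval. Let $\Delta_k$ be
its dual triple, and let $\tau_k\in\Delta_k$ be the disk dual to $e_s$. We
follow $\Theta_s$ as $s$ increases from $0$ to $q$, writing $\epsilon$ for
a small positive number.
\smallskip

\noindent\textsl{The beginning.} The annulus $\{x=1/2\}$ in $W$ and a
meridian disk of $V$ form a disk bounded by $C$. It meets the rectangle
$R_{[0,\epsilon]}$ only in $e_\epsilon$, and their union is a disk
containing $\Theta_\epsilon$. So $\Theta_\epsilon$ is planar, its regular
neighborhood is unknotted, and $\Delta_0$ is primitive.
\smallskip

\noindent\textsl{Passing an integer $k$, where $1\leq k\leq q-1$.} The
rectangles $R_{[-1/3,\,1/3]}$ and $R_{[k-1/3,\,k+1/3]}$ meet only in their
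common side on $C$. The part of their union with $r\leq 1/2$ is a disk $D$,
in which the knots $C$ and $\beta_k$ cross once. Up to a small isotopy,
each of $\Theta_{k\pm\epsilon}$ is obtained from $\Theta_k$ by stretching
the crossing point into a short edge in $D$. In particular the three graphs
have a common regular neighborhood, which is unknotted by induction.

In $\Theta_{k-\epsilon}$ the short edge is $f_{k-\epsilon}$, and both of
the other edges are outgoing at $C(0)$. So the short edge is dual to
$\delta_-$. In $\Theta_{k+\epsilon}$ the short edge is $e_{k+\epsilon}$,
and at $C(0)$ the edge $\beta_{k+\epsilon}$ is outgoing while
$f_{k+\epsilon}$ is incoming. So $\tau_k=\delta_+$. Hence the passage from
$\Delta_{k-1}$ to $\Delta_k$ is the cabling of
Proposition~\ref{prop:crossing}. The long edge $e_{k-\epsilon}$ becomes
$f_{k+\epsilon}$, so $\tau_{k-1}$ is retained by this cabling, and is the
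disk discarded by the next one.

The radii $R_0$ and $R_k$ divide the meridian disk $\{y=0\}$ into two
sectors, one on each side of $D$. The two resolutions are obtained by
cutting off the corner of $\beta_k$ at $C(0)$ through one sector or the
other. Along the resulting loop, $x$ increases from $0$ to the noninteger
$kp/q$ on $K[0,k]$, and then moves across the sector to the nearest integer
below or above. By~\eqref{eq:winding} and
Proposition~\ref{prop:crossing}, the cabling has slope
\[ \lfloor kp/q\rfloor+\lceil kp/q\rceil=2p_k-1\ .\]

\noindent\textsl{The end.} Take $s=q-\epsilon$. The rectangle $R_{[s,q]}$
meets $\Theta_s$ exactly in its three sides $R_s$, $f_s$, and $R_q=R_0$.
Slide $f_s$ across the rectangle to the fourth side $K[s,q]$, with its
endpoints moving along the two radii. This isotopy carries $\Theta_s$ to
$K\cup\alpha$, where $\alpha=R_0\cup e_s\cup R_s$ is the image of $e_s$.
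The arc $\alpha$ is properly imbedded in $W$, and $\alpha\cup K[s,q]$ is
the image of the core $C$. So $\tau_{q-1}$ is the upper tunnel of~$K$.
\smallskip

Since $p$ and $q$ are distinct and at least $2$, we have $(q-1)p/q>1$, so
$k_0\leq q-1$. The cablings with $k<k_0$ have slope $1$, and $[1/1]=[0]$,
so by~(A) the triples $\Delta_0,\ldots,\Delta_{k_0-1}$ are all primitive.
The next cabling has simple slope $[1/(2p_{k_0}-1)]\neq[0]$, so
$\tau_{k_0}$ is not primitive. Therefore
$\Delta_{k_0-1},\ldots,\Delta_{q-1}$ is the cabling sequence of the upper
tunnel. It has $q-k_0$ cablings, with the stated slopes. Its binary
invariants are $0$, because the cabling that produces $\tau_k$
discards~$\tau_{k-2}$.\qed

\end{document}
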